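\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Ncal{\mathcal N}
\newcommand\Pcal{\mathcal P}
\newcommand\Ascr{\mathscr A}
\newcommand\Cscr{\mathscr C}
\newcommand\Oscr{\mathscr O}
\newcommand\Agot{\mathfrak A}
\newcommand\Igot{\mathfrak I}
\newcommand\pgot{\mathfrak p}
\newcommand\qgot{\mathfrak q}
\newcommand\rgot{\mathfrak r}
\renewcommand\imath{\mathfrak i}
\newcommand\di{\partial}
\newcommand\dibar{\overline\partial}
\newcommand\Flux{\mathrm{Flux}}

\begin{document}

\title[Approximation of non-orientable minimal surfaces]{A short proof of the Runge--Mergelyan theorem for non-orientable minimal surfaces in $\R^n$}
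\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Runge--Mergelyan theorem of Alarc\'on, Forstneri\v c and L\'opez for non-orientable conformal minimal surfaces in $\R^n$, $n\ge3$, including prescribed flux and the version with $n-2$ fixed components (see Theorem \ref{th:main}). The proof uses classical function theory on open Riemann surfaces and the Brouwer degree. It needs no Oka manifolds, gluing of sprays, homology bases or Morse theory, and it does not rely on the orientable case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A summary of the paper}
The Runge--Mergelyan theorem for minimal surfaces says that a conformal minimal immersion, given on a suitable compact subset of an open conformal surface, is a limit of globally defined ones. For orientable surfaces it was proved in \cite{AL12} when $n=3$ and in \cite{AFL16} for all $n$; see also \cite{AFLbook}. For non-orientable surfaces it is due to Alarc\'on and L\'opez \cite{AL15} when $n=3$, and to Alarc\'on, Forstneri\v c and L\'opez \cite{AFL} in general. It is the central result of the memoir \cite{AFL}, whose general position theorems and applications rest on it.

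The proof in \cite{AFL} constructs symmetric homology bases and period dominating sprays, and develops an equivariant method of gluing sprays. It combines these with the Oka property of the null quadric, the orientable theorem, and a case analysis at the critical points of a Morse function. The version with fixed components has a separate proof. The recent extension to surfaces of finite total curvature \cite{AL26} also uses sprays, and it refers to \cite{AFL} for its first reduction.

Here both versions are deduced from the same two statements about a single scalar function:
\begin{itemize}
\item its integrals over all edges of a triangulation can be prescribed by one L\'opez--Ros multiplier (Proposition \ref{prop:periods});
\item it can be approximated while its product with its mirror image is kept fixed (Lemma \ref{lem:norm}).
\end{itemize}

\subsection{Basic notions}
Throughout, $\Ncal$ is a connected open Riemann surface and $\Igot$ is an antiholomorphic involution of $\Ncal$ without fixed points. Every open non-orientable conformal surface has the form $\Ncal/\Igot$. Its maps to $\R^n$ are the maps $X$ on $\Ncal$ which are \emph{invariant}, meaning $X\circ\Igot=X$. For a map $u$ with values in $\C$ or $\C^n$ we write
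\[
u^*=\overline{u\circ\Igot},
\]
and we call $u$ \emph{invariant} if $u^*=u$ and \emph{skew} if $u^*=-u$. Fix a holomorphic $1$-form $\theta$ without zeros such that $\Igot^*\theta=\bar\theta$ (see Section \ref{sec:tools}). Let $z\cdot w=\sum z_jw_j$ and
\[
\Agot_*=\{z\in\C^n\setminus\{0\}: z\cdot z=0\}.
\]
A smooth map $X\colon\Ncal\to\R^n$ is a conformal minimal immersion exactly when $f=2\di X/\theta$ is holomorphic with values in $\Agot_*$. Then $dX=\Re(f\theta)$, and the flux of $X$ on a loop $\gamma$ is $\Flux_X(\gamma)=\Im\int_\gamma f\theta$. If $X$ is invariant, so is $f$.

For a compact set $E\subset\Ncal$, let $\Ascr(E)$ be the algebra of continuous functions on $E$ that are holomorphic in its interior, with the supremum norm $\|\cdot\|_E$. The set $E$ is \emph{Runge} if no component of $\Ncal\setminus E$ is relatively compact. A nonempty invariant Runge set $S=K\cup\Gamma$ is \emph{admissible} if
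\begin{itemize}
\item $K$ is a finite disjoint union of compact domains with $\Cscr^1$ boundary, and
\item $\Gamma$ is a finite disjoint union of smooth closed curves missing $K$ and of smooth arcs meeting $K$ at most in their endpoints, transversely to $bK$.
\end{itemize}
A \emph{generalized conformal minimal immersion} on $S$ is a pair $(X,f\theta)$ of invariant maps $X\colon S\to\R^n$ and $f\colon S\to\Agot_*$ such that $f\in\Ascr(S)^n$ and $X(q)-X(p)=\Re\int_\gamma f\theta$ for every piecewise $\Cscr^1$ path $\gamma$ in $S$ from $p$ to $q$.

\subsection{The approximation theorem}

\begin{theorem}[Mergelyan theorem for non-orientable minimal surfaces]\label{th:main}
Let $n\ge3$, and let $(X,f\theta)$ be a generalized conformal minimal immersion on an admissible set $S=K\cup\Gamma$. Let $\pgot\colon H_1(\Ncal;\Z)\to\R^n$ be a homomorphism with $\pgot\circ\Igot_*=-\pgot$ and $\pgot(\gamma)=\Im\int_\gamma f\theta$ for all loops $\gamma$ in $S$.
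\begin{enumerate}
\item[\rm(a)] For every $\epsilon>0$ there is an invariant conformal minimal immersion $Y\colon\Ncal\to\R^n$ such that
\[
\Flux_Y=\pgot,\qquad \|Y-X\|_S+\|2\di Y/\theta-f\|_S<\epsilon .
\]
\item[\rm(b)] Suppose that for $j=3,\dots,n$ the component $X_j$ extends to an invariant harmonic function on $\Ncal$ with flux $\pgot_j$ and with $2\di X_j=f_j\theta$ on $S$. Suppose also that $\sum_{j\ge3}(\di X_j)^2$ is not identically zero and has no zeros on $\Gamma$. Then $Y$ can be chosen with $Y_j=X_j$ for $j=3,\dots,n$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) contain Theorems 4.4 and 4.8 of \cite{AFL}, where $f$ is moreover assumed to be smooth and holomorphic across $bK$. The condition on $\pgot_3,\dots,\pgot_n$ in (b) is implicit there, being forced by the conclusion. The case $\Gamma=\emptyset$ gives \cite[Theorem 1.2]{AFL}.

\begin{corollary}[Runge theorem]\label{cor:Runge}
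Let $K\subset\Ncal$ be an invariant compact Runge domain with $\Cscr^1$ boundary. Every invariant conformal minimal immersion $X\colon K\to\R^n$ of class $\Cscr^1(K)$ is a $\Cscr^1(K)$ limit of invariant conformal minimal immersions $\Ncal\to\R^n$. If $X_3,\dots,X_n$ extend harmonically to $\Ncal$ and $\sum_{j\ge3}(\di X_j)^2\not\equiv0$, then these components can be kept fixed.
\end{corollary}

The last hypothesis is omitted in the introduction of \cite{AFL}, but it is assumed and shown to be necessary in \cite[Section 4.2]{AFL}. We do not treat the general position theorems of \cite{AFL}, or the homotopy addendum to its auxiliary Theorem 4.5, which the above statements do not involve.

Several ingredients of the proof are known. The multipliers are the transformation of L\'opez and Ros \cite{LR}. They were used to control periods in every dimension by Alarc\'on, Fern\'andez and L\'opez \cite{AFeL}, and on non-orientable surfaces in \cite{AL15} and \cite[Section 4.2]{AFL}; these are the closest earlier arguments. The equation $uu^*=h$ is solved in \cite[Lemmas 4.9 and 4.11]{AFL} by way of a special homology basis. Correcting periods inductively by exponentials of approximate step functions goes back to Gunning and Narasimhan \cite{GN} and Kusunoki and Sainouchi \cite{KS}. Interpolation at the zeros of $f_1^2+f_2^2$ appears in \cite[Lemma 3.1]{AL26}, the B\'ezout identity in \cite[Section 3.4]{AFL}, and the cut-off argument of Lemma \ref{lem:tame} in Sakai's proof of Bishop's localization theorem (see \cite[Section 2]{FFW}).

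The simplification has three sources. First, the multipliers are global and act by multiplication, so there is nothing to glue. Second, we prescribe integrals over edges instead of loops. An edge never meets its mirror image, so all edges are treated alike and no topological cases arise. Third, a degree argument replaces period domination, so flat and degenerate data need no preliminary deformation.

\section{Preliminaries}

\subsection{Classical tools}\label{sec:tools}
We use the following standard facts. Here $E\subset\Ncal$ is a compact Runge set and $\C_*=\C\setminus\{0\}$.
\begin{enumerate}
\item[(A)] Every function in $\Ascr(E)$ is a uniform limit on $E$ of functions in $\Oscr(\Ncal)$ \cite{Bishop}. A function holomorphic near $E$ is such a limit on a neighborhood of $E$, with interpolation to any finite order at finitely many points of $E$. See \cite[Section 2]{FFW}.
\item[(B)] Every effective divisor on $\Ncal$ is the divisor of a holomorphic function \cite[\S26]{Forster}.
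\item[(C)] Every continuous $c\colon\Ncal\to\C_*$ equals $ae^\phi$ with $a\colon \Ncal\to\C_*$ holomorphic and $\phi$ continuous. (Take $a=\exp\int\omega$, where the periods of the holomorphic form $\omega$ are $2\pi\imath$ times the winding numbers of $c$; see \cite[Theorem 28.6]{Forster}.)
\item[(D)] If $f\in\Ascr(E)^n$ has no zeros, then $f\cdot b=1$ for some $b\in\Ascr(E)^n$. (By (A) and the holomorphic convexity of $E$, the maximal ideal space of $\Ascr(E)$ is $E$; cf.\ \cite{Arens}.)
\item[(E)] For bounded measurable $(0,1)$-forms $\eta$ supported in a fixed compact set, the Cauchy--Green operator gives continuous solutions of $\dibar b=\eta$ with $\|b\|_E\le C\|\eta\|_\infty$ \cite[Section 2]{FFW}.
\end{enumerate}
Suppose that $E$ is invariant. Replacing an approximant $v$ by $(v\pm v^*)/2$, we see that (A) holds within the class of invariant functions and within that of skew functions, provided the interpolation conditions are symmetric.

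The form $\theta$ exists by (B). Indeed, the differential $\tau$ of a nonconstant invariant holomorphic function has a divisor of the form $D+\Igot(D)$, and we may take $\theta=\tau/(ww^*)$ where $w$ has divisor $D$.

Call a continuous map from a closed ball in $\C^N$ to $\C^N$ \emph{essential} if it has no zeros on the boundary sphere and has nonzero Brouwer degree at $0$. An essential map has a zero. It stays essential under uniformly small perturbations and under composition with a linear automorphism of the target. A holomorphic map whose only zero in the closed ball is the center is essential \cite[Appendix B]{Milnor}.

\subsection{Invariant pairs}
Pairs $(f_1,f_2)$ of invariant functions correspond bijectively to arbitrary functions $u$ by
\begin{equation}\label{eq:pair}
u=f_1+\imath f_2,\qquad u^*=f_1-\imath f_2,\qquad uu^*=f_1^2+f_2^2 .
\end{equation}
If $g$ is skew, then $(e^gu)^*=e^{-g}u^*$. Hence the multiplier $e^g$ changes neither $f_1^2+f_2^2$ nor the common zeros of $f_1$ and $f_2$. For any path $\gamma$ we have
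\begin{equation}\label{eq:mirror}
\int_{\Igot\gamma}u\theta=\overline{\int_\gamma u^*\theta}.
\end{equation}

\subsection{Triangulations and the period map}
From now on the admissible set $S$ is fixed. Triangulate $\Ncal/\Igot$, with regular $\Cscr^1$ edges, so that $S/\Igot$ is a subcomplex, and lift the triangulation to $\Ncal$. Each closed simplex $\sigma$ is then disjoint from $\Igot\sigma$. A \emph{Runge complex} is a finite invariant subcomplex which is Runge. Filling the holes of large invariant subcomplexes gives Runge complexes
\begin{equation}\label{eq:exhaustion}
S=A_1\subset A_2\subset\cdots,\qquad \textstyle\bigcup_j A_j=\Ncal .
\end{equation}

A \emph{cocycle} on a subcomplex is a function of its oriented edges which changes sign with the orientation and sums to zero around each triangle. If $E$ is a Runge complex and $u\in\Ascr(E)$, then
\[
\Pcal(u)(\gamma)=\int_\gamma u\theta
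\]
is a cocycle on $E$ by Cauchy's theorem. The next lemma, a Whitehead collapse, is all the surface topology that we need.

\begin{lemma}\label{lem:collapse}
Let $A\subset B$ be Runge complexes, where $A$ may be empty. There is a Runge complex $E$, obtained from $A$ by adding vertices and edges, such that $B$ is obtained from $E$ by successively attaching pairs of triangles $T,\Igot T$, each along exactly two sides. In particular, every cocycle on $E$ extends uniquely to $B$.
\end{lemma}

\begin{proof}
Suppose that $B$ has a triangle not in $A$. As $A$ is Runge, a path avoiding $A$ and the vertices leads from this triangle out of $B$. It crosses an edge $\gamma\not\subset A$ which lies on exactly one triangle $T$ of $B$. Remove the interiors of $T,\gamma,\Igot T,\Igot\gamma$ from $B$. This only enlarges existing components of the complement, so the result is a Runge complex containing $A$. Repeat until no triangle outside $A$ is left.
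\end{proof}

\section{Prescribing periods by L\'opez--Ros multipliers}

The main result of this section is the following.

\begin{proposition}[Prescribing all edge integrals]\label{prop:periods}
Let $u\in\Ascr(S)$ be such that $uu^*$ does not vanish identically on any edge of $S$. Let $\qgot$ be a complex cocycle on $\Ncal$ with $\qgot=\Pcal(u)$ on $S$. For every $\epsilon>0$ there is a $\delta>0$ such that every $v\in\Oscr(\Ncal)$ with $\|v-u\|_S<\delta$ admits a skew $g\in\Oscr(\Ncal)$ satisfying
\[
\|g\|_S<\epsilon,\qquad \Pcal(e^gv)=\qgot\ \text{ on }\Ncal .
\]
\end{proposition}

We need two lemmas. The first makes arbitrary changes on a new edge, and the second corrects small errors on a Runge complex.

\begin{lemma}\label{lem:arc}
Let $\alpha,\beta$ be continuous complex $1$-forms on a compact arc $\gamma$, both nonzero at some point. For any $x,y\in\C$ there is a continuous function $k$ on $\gamma$, vanishing at the endpoints, with $\int_\gamma e^k\alpha=x$ and $\int_\gamma e^{-k}\beta=y$.
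\end{lemma}

\begin{proof}
Take disjoint subarcs $I_1,I_2$ of the interior of $\gamma$ very near that point. Let $\chi_\nu$ be the characteristic function of $I_\nu$, and let $a_\nu,b_\nu$ be the integrals of $\alpha,\beta$ over $I_\nu$. The numbers $a_\nu$, $b_\nu$, $a_1+a_2$, $b_1+b_2$ are small and nonzero, so
\[
x'=x-\int_\gamma\alpha+a_1+a_2\ne0,\qquad y'=y-\int_\gamma\beta+b_1+b_2\ne0 .
\]
For $k=s_1\chi_1+s_2\chi_2$ and $z_\nu=a_\nu e^{s_\nu}$, the required equations read
\[
z_1+z_2=x',\qquad a_1b_1/z_1+a_2b_2/z_2=y'.
\]
Eliminating $z_2$ gives the quadratic equation $a_1b_1(x'-z_1)+a_2b_2z_1=y'z_1(x'-z_1)$, whose roots differ from $0$ and $x'$. So the holomorphic map
\[
(s_1,s_2)\longmapsto\Big(\int_\gamma e^k\alpha-x,\ \int_\gamma e^{-k}\beta-y\Big)
\]
has an isolated zero, and it is essential on a small ball around it. It remains essential, and so has a zero, if each $\chi_\nu$ is replaced by an $L^1$-close continuous function $\gamma\to[0,1]$ supported in $I_\nu$.
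\end{proof}

\begin{lemma}\label{lem:small}
Let $E$ be a Runge complex, and let $u\in\Ascr(E)$ be such that $uu^*$ does not vanish identically on any edge. For every $\epsilon>0$ there is a $\delta>0$ such that every $v\in\Ascr(E)$ with $\|v-u\|_E<\delta$ admits a skew $g\in\Oscr(\Ncal)$ with $\|g\|_E<\epsilon$ and $\Pcal(e^gv)=\Pcal(u)$ on $E$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:collapse} for the pair $\emptyset\subset E$ gives a Runge graph $\Lambda$ on which cocycles of $E$ are determined. Let $\gamma_1,\Igot\gamma_1,\dots,\gamma_m,\Igot\gamma_m$ be its edges. By \eqref{eq:mirror} we must find a small skew zero $g$ of
\[
\Pi_v(g)=\Big(\int_{\gamma_i}(e^gv-u)\theta,\ \int_{\gamma_i}(e^{-g}v^*-u^*)\theta\Big)_{i=1}^m\in\C^{2m}.
\]

For $t>0$ let $L_t$ be the linear automorphism of $\C^{2m}$ which acts on the $i$-th pair $(x,y)$ as follows:
\begin{enumerate}
\item[(i)] if $u,u^*$ are linearly independent on $\gamma_i$, it gives $(x/t,\ y/t)$;
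\item[(ii)] if $u^*=\lambda u$ on $\gamma_i$ with $\lambda\in\C_*$, it gives $(x/t,\ (x+y/\lambda)/t^2)$.
\end{enumerate}
By Taylor's formula, $L_t\Pi_u(tg)\to Q(g)$ as $t\to0$, uniformly for $g$ bounded on $\Lambda$. The $i$-th pair of $Q(g)$ is, in the respective cases,
\[
\Big(\int_{\gamma_i}gu\theta,\ -\int_{\gamma_i}gu^*\theta\Big)
\qquad\text{or}\qquad
\Big(\int_{\gamma_i}gu\theta,\ \int_{\gamma_i}g^2u\theta\Big).
\]
Choose two short disjoint subarcs in the interior of $\gamma_i$. Let $a_1,a_2$ and $b_1,b_2$ be the integrals of $u\theta$ and $u^*\theta$ over them. We can arrange $a_1b_2\ne a_2b_1$ in case (i), and $a_1a_2(a_1+a_2)\ne0$ in case (ii). If $g$ equals $s_1,s_2$ on these subarcs and $0$ on the rest of $\gamma_i$, the above pair is
\[
(a_1s_1+a_2s_2,\ -b_1s_1-b_2s_2)\qquad\text{or}\qquad(a_1s_1+a_2s_2,\ a_1s_1^2+a_2s_2^2).
\]
In either case it vanishes only for $s_1=s_2=0$.

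Let $\chi_1,\dots,\chi_{2m}$ be the characteristic functions of all these subarcs, and consider the skew functions
\[
g_s=\sum_{\nu=1}^{2m}\big(s_\nu\chi_\nu-\bar s_\nu\chi_\nu^*\big),\qquad s\in\C^{2m},\ |s|\le1 .
\]
The $\chi_\nu^*$ vanish on every $\gamma_i$. Hence $s\mapsto Q(g_s)$ is holomorphic and vanishes only at $0$, so it is essential. We now make three small perturbations, in this order.

First, since $\Lambda$ is a Runge graph, (A) lets us replace the $\chi_\nu$ by functions in $\Oscr(\Ncal)$ so close to them in $L^2(\Lambda)$ that $s\mapsto Q(g_s)$ stays essential. Second, fix $t>0$ so small that $\|tg_s\|_E<\epsilon$ for $|s|\le1$ and that $s\mapsto L_t\Pi_u(tg_s)$ is essential. Then $s\mapsto\Pi_u(tg_s)$ is essential too. Third, choose $\delta$ so that $s\mapsto\Pi_v(tg_s)$ is essential whenever $\|v-u\|_E<\delta$. A zero $s$ of this map gives the required $g=tg_s$.
\end{proof}

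\begin{proof}[Proof of Proposition \ref{prop:periods}]
For small $\delta$ we have $v\not\equiv0$, and Lemma \ref{lem:small} gives a skew $g_0\in\Oscr(\Ncal)$ with $\|g_0\|_S<\epsilon/2$ such that $v_1=e^{g_0}v$ satisfies $\Pcal(v_1)=\qgot$ on $A_1=S$.

Suppose that $0\not\equiv v_j\in\Oscr(\Ncal)$ satisfies $\Pcal(v_j)=\qgot$ on $A_j$. Note that $v_jv_j^*$ has isolated zeros. Let $E$ be given by Lemma \ref{lem:collapse} for $A_j\subset A_{j+1}$. For each pair $\gamma,\Igot\gamma$ of edges of $E$ not in $A_j$, Lemma \ref{lem:arc} gives a function $k$ on $\gamma$ with
\[
\int_\gamma e^kv_j\theta=\qgot(\gamma),\qquad \int_\gamma e^{-k}v_j^*\theta=\overline{\qgot(\Igot\gamma)} .
\]
Put $k=-k^*$ on $\Igot\gamma$ and $k=0$ on the rest of $E$. Then $k\in\Ascr(E)$ is skew, and $\Pcal(e^kv_j)=\qgot$ on $E$ by \eqref{eq:mirror}.

Approximate $k$ on $E$ by a skew $k'\in\Oscr(\Ncal)$. Lemma \ref{lem:small}, applied to $e^kv_j$ and its approximant $e^{k'}v_j$, gives a skew $k''\in\Oscr(\Ncal)$, small on $E$, such that
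\[
g_j=k'+k'',\qquad v_{j+1}=e^{g_j}v_j
\]
satisfy $\Pcal(v_{j+1})=\qgot$ on $E$, and hence on $A_{j+1}$. As $k=0$ on $A_j$, we can arrange $\|g_j\|_{A_j}<2^{-j-1}\epsilon$. The sum $g=\sum_{j\ge0}g_j$ converges uniformly on compact sets and has the required properties.
\end{proof}

\begin{remark}
Case (ii) in Lemma \ref{lem:small} cannot be treated by linearization. For example, if $f_2\equiv0$ in \eqref{eq:pair}, the multipliers do not move $f_1$ to first order. The hypotheses of \cite[Theorem 4.8]{AFL} allow such data, but the period domination used in the proof of \cite[Lemma 4.11]{AFL} is not available for them. The argument above covers this case.
\end{remark}

\section{Approximation of invariant maps into the null quadric}

In this section we ignore periods. For an invariant map $f\in\Ascr(S)^n$ with values in $\Agot_*$, consider the following condition.
\begin{enumerate}
\item[(H)] The components $f_3,\dots,f_n$ extend to invariant holomorphic functions on $\Ncal$, and $\sum_{j\ge3}f_j^2$ is not identically zero and has no zeros on $\Gamma$.
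\end{enumerate}

\begin{proposition}\label{prop:approx}
Let $f\in\Ascr(S)^n$ be invariant with values in $\Agot_*$, and suppose that $f_1^2+f_2^2$ does not vanish identically on any edge of $S$. Then $f$ is a uniform limit on $S$ of invariant holomorphic maps $F\colon\Ncal\to\Agot_*$. If {\rm(H)} holds, we can take $F_j=f_j$ for $j\ge3$.
\end{proposition}

Call $u\in\Ascr(S)$ \emph{tame} if $u=wu_0$, where $0\not\equiv w\in\Oscr(\Ncal)$ and $u_0\in\Ascr(S)$ has no zeros. By (B), this holds if $u$ has finitely many zeros and, near each of them, is a power of a local coordinate times a continuous function without zeros.

\begin{lemma}\label{lem:norm}
Let $h\in\Oscr(\Ncal)$ be invariant, and let $u\in\Ascr(S)$ be tame with $uu^*=h$ on $S$. Then $u$ is a uniform limit on $S$ of functions $v\in\Oscr(\Ncal)$ such that $vv^*=h$ on $\Ncal$ and $v,v^*$ have no common zeros outside $S$.
\end{lemma}

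\begin{proof}
Write $u=wu_0$. Then $h\not\equiv0$, and $h$ and $ww^*$ have the same divisor on $S$. By (B) we may change $w$, keeping its divisor on $S$, so that its zeros outside $S$ consist of one point from each pair $\{p,\Igot p\}$ of zeros of $h$, with the same multiplicity. Then $h_0=h/(ww^*)$ is holomorphic, invariant and without zeros, and $u_0u_0^*=h_0$ on $S$.

Extend $u_0$ to a continuous $c\colon\Ncal\to\C_*$ with $cc^*=h_0$ as follows. By \eqref{eq:exhaustion} and Lemma \ref{lem:collapse}, $\Ncal$ is built from $S$ by adding pairs $\sigma,\Igot\sigma$, where $\sigma$ is a vertex, an edge attached at its endpoints, or a triangle attached along two sides. In each case $c$ extends to $\sigma$ with values in $\C_*$, and we put $c=h_0/c^*$ on $\Igot\sigma$.

By (C), $c=ae^\phi$ with $a$ holomorphic. A continuous logarithm of a holomorphic function is holomorphic. Hence $\phi|_S\in\Ascr(S)$, and the invariant function $\psi=\phi+\phi^*$ is holomorphic on $\Ncal$, because $e^\psi=h_0/(aa^*)$. Approximate $\phi-\phi^*$ on $S$ by a skew $g\in\Oscr(\Ncal)$, and set
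\[
v=wa\,e^{(\psi+g)/2}.
\]
Then $vv^*=ww^*aa^*e^\psi=h$, and $v$ is close to $wae^\phi=u$ on $S$. The zeros of $v$ are those of $w$.
\end{proof}

The next lemma is needed only when $f$ is not holomorphic across $bK$. For the data of \cite[Theorem 4.8]{AFL}, the function $u=f_1+\imath f_2$ is already tame.

\begin{lemma}\label{lem:tame}
Let $0\not\equiv h\in\Oscr(\Ncal)$ be invariant and without zeros on $\Gamma$. Every solution $u\in\Ascr(S)$ of $uu^*=h$ is a uniform limit of tame solutions.
\end{lemma}

\begin{proof}
The function $u$ has finitely many zeros, all in $K\setminus\Gamma$. It has the required local form at the interior ones, and also where $u^*\ne0$, since $u=h/u^*$. So it suffices to remove the common zeros of $u$ and $u^*$ on $bK$, one pair $p,\Igot p$ at a time.

Choose a coordinate $z=x+\imath y$ on a small square $R$ centered at $p$, disjoint from $\Gamma\cup\Igot R$ and containing no other zero of $h$, in which $K=\{y\ge\varphi(x)\}$ with $\varphi(0)=0$ and $|\varphi'|\le1/2$. On the simply connected set $K\cap R\setminus\{p\}$ write $u=e^\ell$. Let $\chi$ be a smooth function with compact support in $R$ which equals $1$ near $p$. For small $t>0$ the function $\ell_t(z)=\ell(z+\imath t)-\ell(z)$ is defined on $K\cap\operatorname{supp}\chi\setminus\{p\}$. As $t\to0$, it tends to $0$ uniformly outside any neighborhood of $p$.

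By (E) there are continuous functions $b_t$ with $\dibar b_t=\ell_t\dibar\chi$ in the interior of $K$ and $\|b_t\|_S\to0$. Then $m_t=\chi\ell_t-b_t$ is holomorphic in the interior of $K$. Put $u_t=ue^{m_t-m_t^*}$. Away from $p$ and $\Igot p$ we have $u_tu_t^*=h$ and $u_t\to u$ locally uniformly. Where $\chi=1$,
\[
u_t(z)=u(z+\imath t)\,e^{b_t^*-b_t},\qquad
u_t^*(z)=u^*(z+\imath t)\,\frac{h(z)}{h(z+\imath t)}\,e^{b_t-b_t^*}.
\]
Thus $u_t$ extends to an element of $\Ascr(S)$ with $u_t(p)\ne0$. Since $|z|\le2|z+\imath t|$ on $K\cap R$, the quotient $h(z)/h(z+\imath t)$ is bounded near $p$ uniformly in $t$. As $u(p)=u^*(p)=0$, both $u_t$ and $u_t^*$ are uniformly small near $p$ for small $t$. Hence $u_t\to u$ uniformly on $S$. No new zeros have been created.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
If (H) holds, apply Lemmas \ref{lem:tame} and \ref{lem:norm} to $u=f_1+\imath f_2$ and $h=-\sum_{j\ge3}f_j^2$. Let $(F_1,F_2)$ be the invariant pair with $F_1+\imath F_2=v$, and let $F_j=f_j$ for $j\ge3$. Then $F\cdot F=0$. The map $F$ has no zeros on $S$ because it is close to $f$, and none outside $S$ because $v$ and $v^*$ have no common zeros there.

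In general, we first reduce to the case when $f$ is holomorphic near $S$. By (D) and averaging there is an invariant $b\in\Ascr(S)^n$ with $f\cdot b=1$. Approximate $f$ and $b$ on $S$ by invariant holomorphic maps $f',b'\colon\Ncal\to\C^n$. On $S$ we have $f'\cdot f'\approx0$ and $f'\cdot b'\approx1$. So the equation $(f'+\lambda b')\cdot(f'+\lambda b')=0$ has the small root
\[
\lambda=\frac{-f'\cdot f'}{f'\cdot b'+\sqrt{(f'\cdot b')^2-(f'\cdot f')(b'\cdot b')}},
\]
which is holomorphic and invariant near $S$. Here and below we use the principal square root. Replace $f$ by $f'+\lambda b'$. The hypothesis on the edges persists, so $h=f_1^2+f_2^2$ has finitely many zeros on $S$.

By (A), approximate $f_3,\dots,f_n$ near $S$ by invariant functions $F_j\in\Oscr(\Ncal)$ such that $F_j-f_j$ vanishes at these zeros at least to the same order as $h$. By the maximum principle, $(F_j-f_j)/h$ is small near $S$. Therefore
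\[
-\sum_{j\ge3}F_j^2=(1+\eta)h,
\]
where $\eta$ is holomorphic, invariant and small near $S$. The function $u=(f_1+\imath f_2)\sqrt{1+\eta}$ is tame, is close to $f_1+\imath f_2$, and satisfies $uu^*=-\sum_{j\ge3}F_j^2$. Lemma \ref{lem:norm} now provides $F_1$ and $F_2$ as in the first paragraph.
\end{proof}

\section{Proof of the Mergelyan theorem}

Theorem \ref{th:main} is obtained by integrating the maps furnished by the following result.

\begin{theorem}\label{th:derivative}
Let $f\in\Ascr(S)^n$, $n\ge3$, be invariant with values in $\Agot_*$. Let $\qgot$ be a $\C^n$-valued cocycle on $\Ncal$ such that $\qgot=\Pcal(f)$ on $S$ and $\qgot(\Igot\gamma)=\overline{\qgot(\gamma)}$ for all edges $\gamma$. Then $f$ is a uniform limit on $S$ of invariant holomorphic maps $F\colon\Ncal\to\Agot_*$ with $\Pcal(F)=\qgot$. If {\rm(H)} holds and $\qgot_j=\Pcal(f_j)$ for $j\ge3$, we can take $F_j=f_j$ for $j\ge3$.
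\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main} assuming Theorem \ref{th:derivative}]
Represent $\pgot$ by an $\R^n$-valued cocycle $\rgot$. On $S$ it differs from $\Im\Pcal(f)$ by a coboundary. Subtracting a coboundary on $\Ncal$, we may therefore assume $\rgot=\Im\Pcal(f)$ on $S$. Both properties survive when $\rgot(\gamma)$ is replaced by $\frac12(\rgot(\gamma)-\rgot(\Igot\gamma))$. Extend $X$ invariantly to all vertices, and for an edge $\gamma$ from $p$ to $q$ put
\[
\qgot(\gamma)=X(q)-X(p)+\imath\,\rgot(\gamma).
\]
In part (b), for $j\ge3$ use the given extension of $X_j$ and $\rgot_j=\Im\Pcal(f_j)$, so that $\qgot_j=\Pcal(f_j)$.

Let $F$ be given by Theorem \ref{th:derivative}. Since $\Re\qgot$ is the coboundary of $X$, we have $\Re(F\theta)=dY$ for a map $Y\colon\Ncal\to\R^n$ which equals $X$ at all vertices. It is a conformal minimal immersion with $2\di Y=F\theta$ and $\Flux_Y=\pgot$. It is invariant, because $Y\circ\Igot-Y$ has zero differential and vanishes at the vertices. Every point of $S$ is joined in $S$ to a vertex by a path of uniformly bounded length, so $\|Y-X\|_S\le C\|F-f\|_S$ with $C$ independent of $F$. In part (b) we have $Y_j=X_j$ for $j\ge3$.
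\end{proof}

\begin{proof}[Proof of Theorem \ref{th:derivative}]
The basic step concerns two indices $j\ne k$ such that $f_j^2+f_k^2$ does not vanish identically on any edge of $S$. Suppose that invariant holomorphic maps $F\colon\Ncal\to\Agot_*$ converge to $f$ on $S$. Apply Proposition \ref{prop:periods} to
\[
u=f_j+\imath f_k,\qquad v=F_j+\imath F_k,
\]
and the cocycle $\qgot_j+\imath\qgot_k$. Replace $(F_j,F_k)$ by the invariant pair corresponding to $e^gv$. This yields invariant holomorphic maps $\Ncal\to\Agot_*$ which still converge to $f$ on $S$, and whose other components are unchanged. They satisfy $\Pcal(F_j+\imath F_k)=\qgot_j+\imath\qgot_k$. By \eqref{eq:mirror} and the symmetry of $\qgot$ they also satisfy $\Pcal(F_j-\imath F_k)=\qgot_j-\imath\qgot_k$. Hence $\Pcal(F_j)=\qgot_j$ and $\Pcal(F_k)=\qgot_k$.

Under (H), the function $f_1^2+f_2^2$ has finitely many zeros on $S$. Proposition \ref{prop:approx}, followed by the basic step for $(j,k)=(1,2)$, proves the last assertion.

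In the general case we first rotate the coordinates. Let $z\in\Agot_*$ and $j\ne k$. The vectors $\Re z$ and $\Im z$ are nonzero and orthogonal, so some $R\in SO(n)$ takes them to the $j$-th axis and to an axis other than the $j$-th and $k$-th. Thus the real analytic function $R\mapsto(Rz)_j^2+(Rz)_k^2$ is not identically zero on the connected group $SO(n)$. Apply this to one value $z$ of $f$ on each edge of $S$. After a generic rotation of $f$ and $\qgot$, no $f_j^2+f_k^2$ with $j\ne k$ vanishes identically on an edge. Now apply Proposition \ref{prop:approx}, and then the basic step for $(1,n),(2,n),\dots,(n-1,n)$ in turn.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Runge}]
Take $S=K$ and $f=2\di X/\theta$. By \eqref{eq:exhaustion} and Lemma \ref{lem:collapse}, the cocycle $\Im\Pcal(f)$ extends to a cocycle $\rgot$ on $\Ncal$. The class $\pgot$ of $\gamma\mapsto\frac12(\rgot(\gamma)-\rgot(\Igot\gamma))$ satisfies the hypotheses of Theorem \ref{th:main}. If $X_3,\dots,X_n$ extend harmonically, the extensions are invariant by the identity principle, and we use their fluxes as $\pgot_3,\dots,\pgot_n$.
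\end{proof}

\end{document}
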